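\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{When Data Improve Robust Decisions: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Cheng2022} shows that data improve a maxmin decision-maker's true payoff in all basic decision problems exactly when her updated set of models accommodates the truth. I prove this theorem, with its strictness clause and its certainty-equivalent form, by one cycle of three implications. The proof cites no theorem. Separation in a space of measures is replaced by an averaging procedure, which is analyzed by expanding one square. I also give one-paragraph proofs of the two companion results whose original proofs are the longest, the impossibility theorem and the coverage theorem for robust i.i.d.\ tests. The latter needs a non-degeneracy condition, as I show by example. I prove it under a weaker condition than the one its original proof uses.
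\end{abstract}

\section{Introduction}

A regulator deciding whether to approve a treatment may entertain many models of how patients respond, and may judge each option by its worst case among them. Evidence lets her discard some of the models. This raises her worst-case evaluations, but it need not raise what she earns: she may discard the true model and then take a risk that she would rightly have declined.

\citet{Cheng2022} determines when such a decision-maker (DM) cannot be harmed by data. His main result (Theorem 4.2 there, completed by Theorem 4.6 and Corollary 4.7) is that three statements are equivalent. First, the updated set \emph{accommodates} the true data-generating process (DGP), meaning that the truth lies in its closed convex hull as far as future outcomes are concerned. Second, updating never lowers the true payoff in a choice between an uncertain act and a sure amount. Third, in every decision problem, the true payoff after updating is at least the worst-case value before updating. Moreover, the improvement is sometimes strict exactly when the hull has shrunk.

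This paper gives a simpler proof of that result at full strength (Theorem \ref{main}). The original proof is short, but only because its one substantial step is delegated to the strict separating hyperplane theorem. In an infinite-dimensional space of measures, that means the Hahn--Banach theorem, together with a description of the dual space that turns the separating functional into an act. I make two changes. The first is to remove separation. If the DM cannot be harmed, then every bet is valued at or below its true worth by her worst case. Betting repeatedly on the errors accumulated so far then produces retained DGPs whose average approaches the truth. No compactness, duality or extension argument enters. The second change is to observe that the third statement contains the second. One cycle of implications therefore replaces two separately proved equivalences. The strictness clause, whose proof the original omits, comes from the same step.

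Two further theorems of \citet{Cheng2022} accompany the characterization, and for them the saving in length is larger. His Theorem 4.4 says that, once the hull has shrunk, improvement in \emph{all} decision problems is possible under at most one DGP. It is proved there through tangency and homothety of convex sets of measures. I compare two acts and obtain a formula for the only candidate (Theorem \ref{impossible}).

His Theorem 5.7 says that confidence regions designed for i.i.d.\ data keep their asymptotic level under non-identical distributions. Its proof uses matrix square roots, lower bounds on eigenvalues, a Gram matrix identity and the order-reversing property of matrix inversion. I replace all of these by the fact that a variance is at most a second moment (Theorem \ref{coverage}). This theorem needs a qualification. The original proof uses a positive lower bound on all the marginal probabilities. Full support in the usual sense does not supply such a bound, and under full support alone the statement is false (Appendix \ref{counter}). I assume only that expected counts diverge, which covers every DGP to which the original proof applies.

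\medskip
\textbf{Outline.} Earlier work is credited in Section \ref{literature}, and Section \ref{example} runs the averaging procedure on a small example. Section \ref{setup} fixes the model. The main theorem and the impossibility theorem are stated in Section \ref{characterization}, and the coverage theorem in Section \ref{updating}. Section \ref{conclusion} takes stock. Complete proofs are in the appendices.

\subsection{Related Literature}\label{literature}

The model and the three theorems are due to \citet{Cheng2022}. I keep three of his devices: a chain of worst-case inequalities, a sure amount placed between two valuations of an act, and a comparison of two suitably normalized acts. The revised version, \citet{Cheng2023}, extends sufficiency to a class of monotone decision problems and again obtains necessity by separation. I know of no other proof of the characterization.

The statement of Lemma \ref{average} is the familiar duality between a set of priors and its lower expectation, which lies behind the uniqueness of the set of priors in \citet{GS1989}. The recursion that proves it is also classical. It is the estimate in the approachability theorem of \citet{Blackwell1956} and in the perceptron convergence theorem of \citet{Novikoff1962}. \citet{BHR2015} and \citet{MPVW2015} discuss its use for approximating points of a convex hull. My contribution is only to drive it with the DM's basic decision problems.

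For the coverage theorem, the idea of comparing a weighted sum of squared normals with an unweighted one comes from survey sampling. \citet{RS1981} describe the limit of Pearson's statistic in this way, and note that the test is conservative under proportionally allocated stratified sampling. The present setting amounts to one stratum per observation, with no convergence assumed of the average distribution or the covariance. For two outcomes, \citet{Hoeffding1956} gives an exact finite-sample comparison with the binomial distribution.

\section{Illustrative Example}\label{example}

Three DGPs agree about all future experiments except the next, to which they assign success probabilities $0.4$, $0.5$ and $0.7$. The true one is $0.5$.

Suppose the DM retains only $0.7$. Offer her a bet paying $1$ on success, or a sure $0.6$. Before updating she takes the sure amount. After updating she takes the bet, which is truly worth $0.5$, so she has been harmed. To be safe from every such offer, she must retain, for each bet, a DGP that does not overvalue it.

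Suppose instead that she retains $0.4$ and $0.7$. Start from $0.7$, whose error is $+0.2$. Success is overestimated, so bet on success and ask for a retained DGP that does not overvalue this bet. The answer is $0.4$, and the accumulated error falls to $+0.1$. A second round brings it to zero. The three answers average to $0.5$, which exhibits the truth as a mixture of retained DGPs. In general the accumulated error need not return to zero. After $n$ rounds its length is at most $\sqrt{3n}$, however, and that is enough.

\section{Decision Environment}\label{setup}

\subsection{States, Acts, and Data-Generating Processes}

Experiments $i=1,2,\dots$ have outcomes $\omega_i$ in a finite set $S$, with $d=|S|\geq 2$. A \textbf{DGP} is a product measure $P=P_1\times P_2\times\cdots$ on $S^\infty$. The DM sees the first $N$ outcomes, and $P^N$ denotes the law of the remaining ones. An \textbf{act} is a measurable function $f$ of the remaining outcomes with values in $[0,1]$. Its expected payoff under $P$ is $W(f,P)=\int f\,dP^N$. A \textbf{decision problem} is a set $D$ of acts, compact in the product topology. It is \textbf{basic} if $D=\{f,x\}$ with $x$ constant.

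The DM starts from an \textbf{initial set} $\cP$ of DGPs, which contains the true DGP $P^*$. Given the data, she keeps an \textbf{updated set} $\cP'\subseteq\cP$, which is nonempty whenever she decides on its basis.

\subsection{Decision Rules and Payoffs}

Each act has a true value and two worst-case values,
\[
w(f)=W(f,P^*),\qquad m(f)=\inf_{P\in\cP}W(f,P),\qquad m'(f)=\inf_{P\in\cP'}W(f,P).
\]
Clearly $m\leq w$ and $m\leq m'$. The \textbf{data-free decision} $c(D)$ maximizes $m$ over $D$, and the \textbf{data-driven decision} $c'(D)$ maximizes $m'$. As in \citet{Cheng2022}, these maximizers are taken to exist, and ties are broken arbitrarily subject to one rule.

\begin{assumption}\label{ties}
Whenever $c(D)$ maximizes $m'$ over $D$, one has $c'(D)=c(D)$.
\end{assumption}

Probability measures on future outcomes carry the weak* topology induced by the acts. Since every act is a uniform limit of simple acts, this is the topology of setwise convergence. A measure is thus in the closure of a set if and only if, on each finite measurable partition, members of the set approximate it arbitrarily well.\footnote{\citet{Cheng2023} adopts this topology explicitly. One could instead use weak convergence of measures and take worst cases over the closed convex hulls, as in Appendix B of \citet{Cheng2022}. That case is covered too. The proofs in Appendix \ref{proofs4} apply to arbitrary sets of probability measures, hence to those hulls, and a weakly closed set is setwise closed.}

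Let $C$ and $C'$ be the closed convex hulls of $\{P^N:P\in\cP\}$ and $\{P^N:P\in\cP'\}$. The updated set \textbf{accommodates} a DGP $Q$ if $Q^N\in C'$, and it \textbf{refines} the initial set if $C'\neq C$. Expected payoff is linear and continuous in the measure, so
\begin{equation}\label{easy}
\cP'\text{ accommodates }Q\quad\Longrightarrow\quad m'(f)\leq W(f,Q)\text{ for every act }f.
\end{equation}

\section{Characterization Results}\label{characterization}

Throughout this section the data, and hence $\cP'$, are held fixed.

\subsection{Basic Decision Problems}

\begin{definition}
\textbf{Objective dominance} holds under $P^*$ on a class of decision problems if $w(c'(D))\geq w(c(D))$ for every $D$ in the class. It is \textbf{strict} if, in addition, at least one of these inequalities is strict.
\end{definition}

The following is Theorem 4.2, Theorem 4.6 and Corollary 4.7 of \citet{Cheng2022}.

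\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\cP'$ accommodates $P^*$.
\item Objective dominance holds under $P^*$ on the basic decision problems.
\item $w(c'(D))\geq m(c(D))$ for every decision problem $D$.
\end{enumerate}
When they hold, the dominance in (ii) is strict if and only if $\cP'$ refines $\cP$.
\end{theorem}

The proof, in Appendix \ref{mainproof}, runs from (i) to (iii) to (ii) and back to (i). In a basic problem, data can only move the DM away from the sure amount. The true and worst-case values of a sure amount coincide, so (iii) already says that such a move does no harm. The return to (i) needs the converse of \eqref{easy}, and the procedure of Section \ref{example} supplies it.

\begin{lemma}\label{average}
If $m'(f)\leq W(f,Q)$ for every act $f$, then $\cP'$ accommodates $Q$.
\end{lemma}

\textbf{Remark.} The proof gives a rate. On any finite partition, however fine, some equally weighted average of $n$ retained DGPs is within Euclidean distance $\sqrt{3/n}$ of $Q$.

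\subsection{General Decision Problems}

Statement (ii) does not extend to arbitrary problems. The next result is Theorem 4.4 of \citet{Cheng2022}.

\begin{theorem}\label{impossible}
Suppose $\cP'$ refines $\cP$. Then all $P^*\in\cP$ under which objective dominance holds on all decision problems have the same law of future outcomes.
\end{theorem}

The reason is that dominance forces the true surplus $w-m$ to be a fixed multiple of the perceived gain $m'-m$. Only one multiple makes $w$ linear. Appendix \ref{impossibleproof} has the details.

\section{Updating Rules and Accommodating the Truth}\label{updating}

Theorem \ref{main} reduces the design of an updating rule to retaining the truth. For Cheng's average-then-update rule this is immediate from the strong law of large numbers, and I have nothing to add. I turn to his rule with a prescribed confidence level $1-\alpha\in(0,1)$.

Assume that every $P\in\cP$ has full support, so that $P_i(s)>0$ for all $i$ and $s$. Let $K_N(s)$ count the occurrences of $s$ among the first $N$ outcomes. Let $\bar P_N=N^{-1}\sum_{i\leq N}P_i$, and let $\tau$ be the $(1-\alpha)$-quantile of the $\chi^2_{d-1}$ distribution.

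\begin{definition}\label{test}
The \textbf{robust i.i.d.\ statistical tests} retain those $P\in\cP$ for which
\[
T_N(P)=\sum_{s\in S}\frac{\big(K_N(s)-N\bar P_N(s)\big)^2}{N\bar P_N(s)}\leq\tau .
\]
\end{definition}

\citet{Cheng2022} writes this acceptance region as the Gaussian ellipsoid of the i.i.d.\ process with marginal $\bar P_N$. Appendix \ref{pearson} checks that the two forms agree.

\begin{theorem}\label{coverage}
Let $P^*\in\cP$ satisfy
\begin{equation}\label{diverge}
\sum_{i=1}^\infty P^*_i(s)=\infty\qquad\text{for every }s\in S.
\end{equation}
Then $\liminf_{N\to\infty}P^*\big(T_N(P^*)\leq\tau\big)\geq1-\alpha$. Hence the robust i.i.d.\ statistical tests accommodate $P^*$ with asymptotic level $1-\alpha$.
\end{theorem}

The proof, in Appendix \ref{coverageproof}, keeps all $d$ coordinates and divides each by the square root of its expected count. The second moments of the rescaled observations then add up to the identity matrix, whatever the marginals are. No covariance matrix has to be computed or inverted.

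\medskip
\textbf{Remark.} The proof of Lemma C.1 in \citet{Cheng2022} ends by asserting that $\inf_{i,s}P_i(s)>0$. If his full-support assumption is read as including this bound, then \eqref{diverge} holds and Theorem \ref{coverage} contains his Theorem 5.7. If it is read in the usual way, Appendix \ref{counter} is a counterexample to that theorem. Theorems \ref{main} and \ref{impossible} are unaffected.

\section{Concluding Remarks}\label{conclusion}

The equivalence between improving decisions and accommodating the truth needs only the definition of a maxmin choice and the expansion of a square. Its proof uses neither independence, nor full support, nor compactness of the initial set. The structure of the experiments matters only when one asks how often a given rule retains the truth. There, independence and diverging expected counts are enough.

\begin{appendices}

\section{Additional Discussions}

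\subsection{The Acceptance Region}\label{pearson}

Write $S=\{s_1,\dots,s_d\}$, $p_j=\bar P_N(s_j)$ and $v_j=K_N(s_j)/N-p_j$. Let $p$ and $v$ collect the first $d-1$ coordinates. The Gaussian ellipsoid for the i.i.d.\ process is $Nv^{T}\Sigma^{-1}v\leq\tau$, where $\Sigma=\mathrm{diag}(p)-pp^{T}$. Multiplying out confirms that $\Sigma^{-1}=\mathrm{diag}(p)^{-1}+\mathbf{1}\mathbf{1}^{T}/p_d$. Since $v_1+\dots+v_{d-1}=-v_d$, it follows that $Nv^{T}\Sigma^{-1}v=N\sum_{j\leq d}v_j^2/p_j=T_N(P)$.

\subsection{Full Support Is Not Enough}\label{counter}

Let $S=\{0,1\}$ and $\alpha=0.05$, so that $0<\tau<4$. Take $\cP=\{P^*,Q\}$ with $P^*_i(1)=2^{-i}/10$ and $Q_i(1)=2^{-i}$. This set is compact, and both of its members have full support. Put $\mu_N=\sum_{i\leq N}P_i^*(1)$, which increases to $0.1$.

On the event $K_N(1)=1$, one has $T_N(P^*)\geq(1-\mu_N)^2/\mu_N>8$, whereas
\[
T_N(Q)=\frac{4^{-N}}{1-2^{-N}}+\frac{4^{-N}}{N-1+2^{-N}}\longrightarrow 0 .
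\]
For large $N$ the updated set on this event is therefore $\{Q\}$, which does not accommodate $P^*$. The event has probability
\[
\sum_{i\leq N}P_i^*(1)\prod_{j\leq N,\ j\neq i}\big(1-P_j^*(1)\big)\ \geq\ \mu_N(1-\mu_N)\longrightarrow0.09 .
\]
The asymptotic level is thus at most $0.91$, below the nominal $0.95$.

\section{Proofs of Results in Section \ref{characterization}}\label{proofs4}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}[Proof of Lemma \ref{average}]
Fix a finite measurable partition $A_1,\dots,A_k$ of the future outcomes. For $P\in\cP'$, let $e(P)\in\R^k$ have coordinates $P^N(A_j)-Q^N(A_j)$. This is a difference of two probability vectors, so $|e(P)|^2\leq2$. For any $u\in\R^k$, the function $\sum_ju_j1_{A_j}$ becomes an act after an increasing affine transformation. The hypothesis therefore gives $\inf_{P\in\cP'}u\cdot e(P)\leq0$.

Starting from $u^{(0)}=0$, choose $R_n\in\cP'$ with $u^{(n-1)}\cdot e(R_n)\leq\frac12$, and put $u^{(n)}=u^{(n-1)}+e(R_n)$. Then
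\[
|u^{(n)}|^2=|u^{(n-1)}|^2+2\,u^{(n-1)}\cdot e(R_n)+|e(R_n)|^2\leq|u^{(n-1)}|^2+3 .
\]
On the partition, the mixture $(R_1+\dots+R_n)/n$ differs from $Q$ by the vector $u^{(n)}/n$, whose length is at most $\sqrt{3/n}$. As $n$ and the partition are arbitrary, $Q^N\in C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i) implies (iii).} By \eqref{easy} and the optimality of $c'(D)$,
\[
w(c'(D))\geq m'(c'(D))\geq m'(c(D))\geq m(c(D)).
\]

\textbf{(iii) implies (ii).} Let $D=\{f,x\}$. If $c(D)=x$, then $m(c(D))=w(c(D))$, and (iii) is the required inequality. If $c(D)=f$, then $m'(f)\geq m(f)\geq x$, so $c'(D)=f$ by Assumption \ref{ties}.

\textbf{(ii) implies (i).} Let $Q\in\cP$ be any DGP that is not accommodated. By Lemma \ref{average} there are an act $f$ and a number $x$ with
\begin{equation}\label{switch}
m(f)\leq W(f,Q)<x<m'(f).
\end{equation}
In the basic problem $\{f,x\}$ the data move the decision from $x$ to $f$, which changes the true payoff by $w(f)-x$. For $Q=P^*$ this change would be negative, contrary to (ii).

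\textbf{Strictness.} Assume (i). If $\cP'$ refines $\cP$, then some $Q\in\cP$ is not accommodated. For the problem given by \eqref{switch}, $w(f)\geq m'(f)>x$, so the dominance is strict. If $\cP'$ does not refine $\cP$, then every $Q\in\cP$ is accommodated. Hence $m'=m$ by \eqref{easy}, and $c'=c$ by Assumption \ref{ties}.
\end{proof}

\subsection{Proof of Theorem \ref{impossible}}\label{impossibleproof}

Define $w$, $m$ and $m'$ on all bounded measurable functions by the same formulas. The functionals $a=w-m$ and $\delta=m'-m$ are nonnegative, positively homogeneous, and unchanged when a constant is added to their argument. Since $\cP'$ refines $\cP$, \eqref{switch} provides an act $h$, chosen without reference to $P^*$, with $\delta(h)>0$.

Suppose dominance holds under $P^*$ on all problems. I claim that
\[
\delta(f)>\delta(g)\quad\Longrightarrow\quad a(f)>a(g).
\]
Add a constant to $g$ so that $0<m(g)-m(f)<\delta(f)-\delta(g)$, and make both functions acts by a common increasing affine transformation. Now $m(g)>m(f)$ and $m'(f)>m'(g)$, so the data move the decision in $\{f,g\}$ from $g$ to $f$. Dominance gives $w(f)\geq w(g)$, and the claim follows.

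Compare an arbitrary $g$ with $th$, and let $t>0$ tend to $\delta(g)/\delta(h)$ from above and from below. The claim yields $a(g)=\kappa\,\delta(g)$, where $\kappa=a(h)/\delta(h)$. (If $\delta(g)=0$, the limit from above suffices, because $a\geq0$.) Thus $w=m+\kappa\delta$. Finally, $w(h)+w(-h)=0$ forces
\[
\kappa=-\frac{m(h)+m(-h)}{\delta(h)+\delta(-h)} .
\]
So $w$, and with it the law of future outcomes, is determined by $m$ and $m'$ alone. \qed

\section{Proof of the Result in Section \ref{updating}}\label{coverageproof}

Like the original, the proof uses a central limit theorem. The version needed is a special case of the Lindeberg--Feller theorem \citep[Proposition 2.27]{vdV1998}.

\medskip
\textbf{Central limit theorem.} For each $N$, let $Y_{N1},\dots,Y_{Nk_N}$ be independent random vectors in $\R^d$ with $|Y_{Ni}|\leq b_N$, where $b_N\to0$. If $\sum_i\mathrm{Cov}(Y_{Ni})\to\Gamma$, then $\sum_i(Y_{Ni}-EY_{Ni})$ converges in distribution to the centered Gaussian law with covariance $\Gamma$, which may be singular.

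\begin{proof}[Proof of Theorem \ref{coverage}]
Work under $P^*$. Put $\lambda_N(s)=\sum_{i\leq N}P_i^*(s)$, let $(\mathbf e_s)_{s\in S}$ be the standard basis of $\R^S$, and define
\[
Y_{Ni}=\frac{\mathbf e_{\omega_i}}{\sqrt{\lambda_N(\omega_i)}},\qquad Z_N=\sum_{i\leq N}(Y_{Ni}-EY_{Ni}).
\]
Then $T_N(P^*)=|Z_N|^2$, and $|Y_{Ni}|\leq\max_s\lambda_N(s)^{-1/2}\to0$ by \eqref{diverge}. In the positive semidefinite order, the covariance $\Gamma_N$ of $Z_N$ satisfies
\[
0\preceq\Gamma_N\preceq\sum_{i\leq N}E\big[Y_{Ni}Y_{Ni}^{T}\big]=I .
\]
It is singular, because $\sum_s\sqrt{\lambda_N(s)}\,Z_N(s)=N-N=0$.

Take a subsequence that attains the limit inferior in the theorem and along which the bounded matrices $\Gamma_N$ converge. Their limit has eigenvalues $\gamma_1,\dots,\gamma_{d-1},0$, all in $[0,1]$. By the central limit theorem, along this subsequence $|Z_N|^2$ converges in distribution to $\sum_{j<d}\gamma_j\xi_j^2$, where the $\xi_j$ are independent standard normals. Since $(-\infty,\tau)$ is open,
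\[
\liminf_{N\to\infty}P^*\big(T_N(P^*)\leq\tau\big)\geq\Pr\Big(\sum_{j<d}\gamma_j\xi_j^2<\tau\Big)\geq\Pr\Big(\sum_{j<d}\xi_j^2<\tau\Big)=1-\alpha .\qedhere
\]
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem[Blackwell(1956)]{Blackwell1956}
Blackwell, D. (1956): ``An Analog of the Minimax Theorem for Vector Payoffs,'' \emph{Pacific Journal of Mathematics}, 6, 1--8.

\bibitem[Blum et~al.(2015)]{BHR2015}
Blum, A., S. Har-Peled, and B. Raichel (2015): ``Sparse Approximation via Generating Point Sets,'' arXiv:1507.02574.

\bibitem[Cheng(2022)]{Cheng2022}
Cheng, X. (2022): ``Robust Data-Driven Decisions Under Model Uncertainty,'' arXiv:2205.04573.

\bibitem[Cheng(2023)]{Cheng2023}
Cheng, X. (2023): ``Improving Robust Decisions with Data,'' arXiv:2310.16281, as subsequently revised.

\bibitem[Gilboa and Schmeidler(1989)]{GS1989}
Gilboa, I., and D. Schmeidler (1989): ``Maxmin Expected Utility with Non-Unique Prior,'' \emph{Journal of Mathematical Economics}, 18, 141--153.

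\bibitem[Hoeffding(1956)]{Hoeffding1956}
Hoeffding, W. (1956): ``On the Distribution of the Number of Successes in Independent Trials,'' \emph{Annals of Mathematical Statistics}, 27, 713--721.

\bibitem[Mirrokni et~al.(2015)]{MPVW2015}
Mirrokni, V., R. Paes Leme, A. Vladu, and S.~C. Wong (2015): ``Tight Bounds for Approximate Carath\'eodory and Beyond,'' arXiv:1512.08602.

\bibitem[Novikoff(1962)]{Novikoff1962}
Novikoff, A.~B.~J. (1962): ``On Convergence Proofs on Perceptrons,'' \emph{Proceedings of the Symposium on the Mathematical Theory of Automata}, 12, 615--622.

\bibitem[Rao and Scott(1981)]{RS1981}
Rao, J.~N.~K., and A.~J. Scott (1981): ``The Analysis of Categorical Data from Complex Sample Surveys: Chi-Squared Tests for Goodness of Fit and Independence in Two-Way Tables,'' \emph{Journal of the American Statistical Association}, 76, 221--230.

\bibitem[van~der Vaart(1998)]{vdV1998}
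van der Vaart, A.~W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.

\end{thebibliography}

\end{document}
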